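\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Remark{\medskip\noindent{\bf Remark: }}
\def\Remarks{\medskip\noindent{\bf Remarks: }}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Bo}{\mathrm{Bo}}
\newcommand{\La}{\mathrm{La}}

\begin{document}

\title{A contraction proof of the explicit spectral gap estimates for the
linearized Boltzmann and Landau operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baranger and Mouhot showed that the entropy dissipation of the linearized Boltzmann
operator with hard potentials dominates an explicit multiple of the one for Maxwellian
molecules, and they extended this to the Landau operator. We give a simpler proof of
both theorems, under the same assumptions and with larger constants. Instead of
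rebuilding the missing collisions from intermediate ones, we bound from above the
dissipation that they would produce, and subtract it. One elementary contraction lemma
provides this bound in every case, and no grazing collision limit is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the quantitative spectral gap of the linearized collision
operators of kinetic theory. Our aim is a short proof of the two theorems of Baranger and
Mouhot~\cite{BM}. We first recall the operators and fix the notation.

In dimension $N\ge2$, an elastic collision turns two velocities $v,v_*\in\R^N$ into
\[
 v'=\frac{v+v_*}2+\frac{|v-v_*|}2\,\sigma,\qquad
 v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\,\sigma,\qquad \sigma\in\Sp .
\]
Its rate is a kernel $B\ge0$, which is a function of $|v-v_*|$ and of $k\cdot\sigma$, where
$k=(v-v_*)/|v-v_*|$. Write the density of the gas as $M(1+h)$, with
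$M(v)=\pi^{-N/2}e^{-|v|^2}$. To first order, collisions act on $h$ through the linearized
Boltzmann operator
\[
 L^\Bo h(v)=\int_{\R^N}\int_{\Sp}B\,\big[h'+h'_*-h-h_*\big]\,M_*\,d\sigma\,dv_* ,
\]
where $h_*=h(v_*)$, $h'=h(v')$, and so on. The quadratic form of $-L^\Bo$ in $L^2(M)$ is the
entropy dissipation functional
\[
 D^\Bo_B(h)=\frac14\int_{\R^N}\int_{\R^N}\int_{\Sp}
 B\,\big[h'+h'_*-h-h_*\big]^2\,M M_*\,d\sigma\,dv_*\,dv .
\]
For the linearized Landau operator with kernel $\Phi\ge0$, the corresponding functional is
\[
 D^\La_\Phi(h)=\frac12\int_{\R^N}\int_{\R^N}\Phi(|v-v_*|)\,|v-v_*|^2\,
 \big|\Pi_{k^\perp}\big[\nabla h-(\nabla h)_*\big]\big|^2\,M M_*\,dv_*\,dv ,
\]
where $\Pi_{k^\perp}$ projects orthogonally onto $k^\perp$. Both functionals take values in
$[0,+\infty]$, and we set $D^\La_\Phi(h)=+\infty$ if $\nabla h$ is not a locally integrable
function. See~\cite{Vi} for the physical background.

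\medskip
The assumptions are those of~\cite{BM}; only the second one concerns the Landau operator.
\begin{itemize}
\item The kernel splits into non-negative kinetic and angular factors:
 \begin{equation}\label{eq:prod}
 B=\Phi(|v-v_*|)\,b(k\cdot\sigma).
 \end{equation}
\item For some $R\ge0$ and $c_\Phi>0$,
 \begin{equation}\label{eq:Phi}
 \Phi(r)\ge c_\Phi\quad\text{for all } r\ge R .
 \end{equation}
\item Any two rotated copies of $b$ overlap, uniformly:
 \begin{equation}\label{eq:b}
 c_b=\inf_{\sigma_1,\sigma_2\in\Sp}\int_{\Sp}
 \min\{b(\sigma_1\cdot\sigma),b(\sigma_2\cdot\sigma)\}\,d\sigma>0 .
 \end{equation}
\end{itemize}
No angular cutoff is imposed, and $\Phi$ may vanish on all of $[0,R)$.

\medskip
The Maxwellian cases $B\equiv1$ and $\Phi\equiv1$ will carry the subscript $0$. There the
operators are diagonalized by polynomials: see~\cite{WU,Bob} for Boltzmann, and for
instance~\cite{LMPX} for Landau. If $\lambda_0$ is the first non-zero eigenvalue, then
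$|\lambda_0|$ is the best constant in
\begin{equation}\label{eq:maxw}
 D_0(h)\ge|\lambda_0|\,\|h\|_{L^2(M)}^2,\qquad h\perp 1,\,v,\,|v|^2 .
\end{equation}
In dimension $3$ one has $|\lambda_0^\Bo|=4\pi/3$, see~\cite{Bob}. As in~\cite{BM}, we take these
classical facts for granted. They are used only for the spectral statements, not for the
comparison of the functionals.

For hard potentials, the gap was first obtained from Weyl's theorem, with no estimate of its
size, by Grad~\cite{Gr} for the cutoff Boltzmann operator and by Degond and Lemou~\cite{DL} for
the Landau operator. Baranger and Mouhot~\cite{BM} made it explicit by a comparison with the
Maxwellian case. The constructive coercivity estimates of~\cite{Mo,MS,GS} build on their result.
More recently, Karlin~\cite{Ka} has described the essential spectrum for hard spheres in a Fock
space representation. We know of no proof of the comparison other than the original one.

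That proof adapts an inequality of Carrillo, McCann and Villani~\cite{CMV}. A collision whose
rate is too small is replaced by two intermediate collisions, and a triangle inequality is
symmetrized over an additional variable. The construction is carried out three times: for $b$,
for $\Phi$, and again for $\Phi$ with angular kernels concentrated on small angles. In the last
two cases the intermediate collisions must be selected so that their deviation angles can be
compared with the original one. The Landau operator is then reached by a grazing collision limit.
The proof below needs neither the three constructions nor the limit.

\medskip
Let $\mu_d$ be the probability measure with density $\pi^{-d/2}e^{-|x|^2}$ on a Euclidean space
of dimension $d$, and put
\[
 \tau_d(R)=\mu_d\big(\{|x|\ge 3R/2\}\big).
\]
The results are the following.

\begin{theorem}[Boltzmann case]\label{th:Bo}
Assume \eqref{eq:prod}, \eqref{eq:Phi} and \eqref{eq:b}. Then every $h\in L^2(M)$ satisfies
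\begin{equation}\label{eq:compBo}
 D^\Bo_B(h)\ge C^\Bo\,D^\Bo_0(h),\qquad
 C^\Bo=\frac{c_\Phi\,c_b\,\tau_1(R)}{|\Sp|}\ \ge\ \frac{c_\Phi\,c_b\,e^{-3R^2}}{2\,|\Sp|}.
\end{equation}
In particular, $D^\Bo_B(h)\ge C^\Bo\,|\lambda_0^\Bo|\,\|h\|^2_{L^2(M)}$ when $h\perp1,v,|v|^2$.
\end{theorem}

\begin{theorem}[Landau case]\label{th:La}
Assume \eqref{eq:Phi}. Then every $h\in L^2(M)$ satisfies
\begin{equation}\label{eq:compLa}
 D^\La_\Phi(h)\ge C^\La\,D^\La_0(h),\qquad C^\La=c_\Phi\,\tau_{N-1}(R).
\end{equation}
In particular, $D^\La_\Phi(h)\ge C^\La\,|\lambda_0^\La|\,\|h\|^2_{L^2(M)}$ when $h\perp1,v,|v|^2$.
In dimension $3$, $|\lambda_0^\La|\ge8$.
\end{theorem}

\Remarks
1. Theorems 1.1 and 1.2 of~\cite{BM} are these statements with $C^\Bo$, $C^\La$ and $8$ replaced
by the smaller numbers
\[
 \frac{c_\Phi\,c_b\,e^{-4R^2}}{32\,|\Sp|},\qquad
 \frac{c_\Phi}{8}\,\mu_{N-1}\big(\{|x|\ge2R\}\big),\qquad 2\pi .
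\]
For constant kernels, with $R=0$ and $c_\Phi=\Phi$, our two comparisons are equalities.
\smallskip

2. The Maxwellian in~\cite{BM} is $e^{-|v|^2}$. Using it leaves the comparisons unchanged and
multiplies the eigenvalues by $\pi^{N/2}>1$, so all the lower bounds remain true. The value
$4\pi/3$ corresponds to unit mass.
\smallskip

3. Take $N=3$, $b\ge1$ and $\Phi(r)=r^\gamma$ with $\gamma>0$, so that $c_\Phi=R^\gamma$ is allowed
for any $R>0$. Choosing $R^2=\gamma/6$ in the first theorem and $R^2=2\gamma/9$ in the second,
we bound the two spectral gaps from below by
\[
 \frac{2\pi}3\Big(\frac{\gamma}{6e}\Big)^{\gamma/2}
 \qquad\text{and}\qquad
 8\,\Big(\frac{2\gamma}{9e}\Big)^{\gamma/2}.
\]

\medskip
The idea of the proof is to subtract. Let $b\equiv1$, and let $D_{\rm slow}$ be the part of
$D_0^\Bo$ coming from $|v-v_*|<R$. Then
\[
 D^\Bo_B\ge c_\Phi\,\big(D^\Bo_0-D_{\rm slow}\big),
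\]
so what we need is an \emph{upper} bound on $D_{\rm slow}$. The Cauchy--Schwarz inequality gives
$D_{\rm slow}(h)\le C_N R^N\|h\|^2_{L^2(M)}$. With~\eqref{eq:maxw}, this already yields a gap when
$R$ is small. For arbitrary $R$ we need an upper bound that wastes no constant factor, and we
obtain it by showing that a certain operator contracts increments. The same lemma applies to the
defect of $b$ from a constant.

We keep from~\cite{BM} the reduction to Maxwellian molecules, the two classical parametrizations
of collisions in which $h+h_*-h'-h'_*$ becomes a plain difference $g(x)-g(y)$, and the observation
that the Jacobian of the second one is monotone. Section~\ref{sec:Bo} contains the contraction
lemma and the proof of Theorem~\ref{th:Bo}. Section~\ref{sec:La} applies the same lemma directly
to the Landau functional.

\section{The linearized Boltzmann operator}\label{sec:Bo}

For a probability space $(X,\nu)$ and a symmetric measurable kernel $a\ge0$, write
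\[
 \E_a(g)=\int_X\int_X a(x,y)\,\big(g(x)-g(y)\big)^2\,d\nu(x)\,d\nu(y).
\]
Thus $\E_1(g)$ is twice the variance of $g$. An inequality between two such forms that holds for
bounded $g$ holds for all measurable $g$: truncate $g$ at $\pm n$ and use monotone convergence.
We therefore take $g$ bounded when proving such inequalities.

\begin{lemma}[Contraction of increments]\label{lem:contr}
Let $a$ be bounded, and let $\kappa\ge0$ satisfy
\[
 \int_X\max\{a(x,z),a(y,z)\}\,d\nu(z)\le\kappa\qquad\text{whenever } a(x,y)>0 .
\]
Then $\E_a\le\kappa\,\E_1$.
\end{lemma}

\Remark For a finite graph this is Das's bound~\cite{Das} on the largest Laplacian eigenvalue.
The proof follows Dobrushin's contraction argument~\cite{Do}, and the passage from a Lipschitz
bound to an $L^2$ bound is standard for reversible Markov chains (see~\cite{Ol}). Only the
application to collision operators is claimed to be new.

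\begin{proof}[Proof of Lemma~\ref{lem:contr}]
We may assume that $\int g\,d\nu=0$ and $\|g\|=1$ in $L^2(\nu)$, so that $\E_1(g)=2$. Set
\[
 Tg(x)=\int_X a(x,z)\,\big(g(x)-g(z)\big)\,d\nu(z),\qquad
 [g]=\sup_{a(x,y)>0}|g(x)-g(y)| ,
\]
with $[g]=0$ if $a\equiv0$. The operator $T$ is symmetric, and $\E_a(g)=2\langle Tg,g\rangle$.
It is thus enough to show that $\|Tg\|\le\kappa$.

Fix $x,y$ with $a(x,y)>0$. At a point $z$ where $a(x,z)\ge a(y,z)$, the integrand of
$Tg(x)-Tg(y)$ equals
\[
 a(y,z)\,\big(g(x)-g(y)\big)+\big(a(x,z)-a(y,z)\big)\big(g(x)-g(z)\big).
\]
The second term vanishes unless $a(x,z)>0$, so the modulus of the sum is at most $a(x,z)\,[g]$.
At the other points $z$, exchange $x$ and $y$. Integration in $z$ gives
\[
 [Tg]\le\kappa\,[g],\qquad\text{hence}\qquad
 \|T^ng\|\le(\sup a)\,[T^{n-1}g]\le(\sup a)\,\kappa^{n-1}[g].
\]
By symmetry, $\|T^ng\|^2=\langle T^{2n}g,g\rangle\le\|T^{2n}g\|$. Therefore
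$\|Tg\|\le\|T^ng\|^{1/n}$ whenever $n$ is a power of $2$, and $n\to\infty$ gives $\|Tg\|\le\kappa$.
\end{proof}

For a Gaussian measure, the lemma says that close pairs carry only part of the variance.
An increasing weight can only reduce their share.

\begin{lemma}[Removal of close pairs]\label{lem:close}
Let $\nu=\mu_d$ with $d\ge1$, and let $\chi(x,y)=1_{|x-y|\ge R}$. Let $w=w(|x-y|)\ge0$ be a
non-decreasing function of the distance, of at most polynomial growth. Then
\[
 \E_{w\chi}\ge\tau_d(R)\,\E_w .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Write $\tau=\tau_d(R)$. If $|x-y|<R$, the balls of radius $R$ around $x$ and $y$ lie in the ball
of radius $3R/2$ around $m=(x+y)/2$. This ball has measure at most $1-\tau$: slice it by lines
parallel to $m$, and note that an interval of given length has the largest $\mu_1$-measure when
it is centered. Lemma~\ref{lem:contr} with $a=1-\chi$ gives $\E_{1-\chi}\le(1-\tau)\,\E_1$,
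that is, $\E_\chi\ge\tau\,\E_1$.

Next, $\big(w-w(R)\big)(\chi-\tau)\ge0$, since both factors are non-negative when $|x-y|\ge R$ and
non-positive otherwise (this is the usual proof of Chebyshev's correlation inequality).
For bounded $g$ all the forms are finite, and we get
\[
 \E_{w\chi}-\tau\,\E_w\ \ge\ w(R)\,\big(\E_\chi-\tau\,\E_1\big)\ \ge\ 0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Bo}]
\emph{The angular factor.} Let $\nu$ be the uniform probability measure on $\Sp$, and regard $b$
as the kernel $b(\sigma_1\cdot\sigma_2)$. Fix $0<c<c_b$ and put $b_K=\min\{b,K\}$. The integral
in~\eqref{eq:b}, with $b_K$ in place of $b$, is continuous in $(\sigma_1,\sigma_2)$, because
rotations act continuously on $L^1(\Sp)$. The open sets where it exceeds $c$ increase with $K$
and cover $\Sp\times\Sp$. By compactness, it exceeds $c$ everywhere for some $K$.
Lemma~\ref{lem:contr} then applies with $a=K-b_K$ and $\kappa=K-c/|\Sp|$, and gives
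\begin{equation}\label{eq:sphere}
 \E_b\ \ge\ \E_{b_K}\ =\ K\,\E_1-\E_a\ \ge\ \frac{c}{|\Sp|}\,\E_1 .
\end{equation}

Now write $v=\Omega+rk$ and $v_*=\Omega-rk$. Since $MM_*$ does not depend on $k$, we have
$MM_*\,dv\,dv_*=d\rho(\Omega,r)\,d\nu(k)$ for a probability measure $\rho$. With
$g_{\Omega,r}(\sigma)=h(\Omega+r\sigma)+h(\Omega-r\sigma)$, the definition of $D^\Bo_B$ reads
\begin{equation}\label{eq:repsphere}
 D^\Bo_B(h)=\frac{|\Sp|}4\int\Phi(2r)\,\E_b(g_{\Omega,r})\,d\rho(\Omega,r).
\end{equation}
Insert~\eqref{eq:sphere} and let $c\to c_b$. Writing $D^\Bo_\Phi$ for the functional with
$b\equiv1$, we obtain
\begin{equation}\label{eq:ang}
 D^\Bo_B(h)\ge\frac{c_b}{|\Sp|}\,D^\Bo_\Phi(h).
\end{equation}

\emph{The kinetic factor.} We use the classical substitution
\[
 \sigma=k-2(k\cdot\omega)\,\omega,\qquad d\sigma=2^{N-2}\,|k\cdot\omega|^{N-2}\,d\omega,
 \qquad\omega\in\Sp .
\]
(If $\omega$ makes an angle $\varphi<\pi/2$ with $k$, then $\sigma$ makes the angle $\pi-2\varphi$.
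The Jacobian is thus $2(\sin2\varphi/\sin\varphi)^{N-2}$, and $\pm\omega$ give the same $\sigma$.)
For fixed $\omega$, write $v=x\omega+V$ and $v_*=y\omega+V_*$, with $x,y\in\R$ and
$V,V_*\in\omega^\perp$. The collision exchanges $x$ and $y$. Hence, for $V\ne V_*$,
\begin{align*}
 h+h_*-h'-h'_*&=g(x)-g(y), & g(x)&=h(x\omega+V)-h(x\omega+V_*),\\
 |k\cdot\omega|^{N-2}&=w(|x-y|), & w(t)&=\Big(\frac{t^2}{t^2+|V-V_*|^2}\Big)^{(N-2)/2}.
\end{align*}
The function $w$ is bounded and non-decreasing, and $\Phi(|v-v_*|)\ge c_\Phi\,\chi(x,y)$ because
$|v-v_*|\ge|x-y|$. With the forms taken on $(\R,\mu_1)$, and with
$d\eta=2^{N-4}\,d\mu_{N-1}(V)\,d\mu_{N-1}(V_*)\,d\omega$, Lemma~\ref{lem:close} yields
\[
 D^\Bo_\Phi(h)\ \ge\ c_\Phi\int\E_{w\chi}(g)\,d\eta
 \ \ge\ c_\Phi\,\tau_1(R)\int\E_w(g)\,d\eta\ =\ c_\Phi\,\tau_1(R)\,D^\Bo_0(h).
\]
Together with~\eqref{eq:ang}, this is the comparison in~\eqref{eq:compBo}. Finally,
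$(t+3R/2)^2\le4t^2+3R^2$ gives
\[
 \tau_1(R)=\frac2{\sqrt\pi}\int_0^\infty e^{-(t+3R/2)^2}\,dt\ \ge\ \frac12\,e^{-3R^2},
\]
and the spectral gap estimate follows from~\eqref{eq:maxw}.
\end{proof}

\section{The linearized Landau operator}\label{sec:La}

The Landau functional is itself an average of forms $\E_a$, carried by the affine hyperplanes
of $\R^N$ and evaluated at the normal derivative of $h$. Lemma~\ref{lem:close} therefore applies
to it as it stands.

\begin{proof}[Proof of Theorem~\ref{th:La}]
\emph{The comparison.} For $\xi\in\R^N$, $z\ne0$ and any Borel function $F\ge0$,
\begin{gather*}
 |\Pi_{z^\perp}\xi|^2=\frac{N-1}{|\mathbb S^{N-2}|}\int_{\Sp\cap z^\perp}(\omega\cdot\xi)^2\,d\omega,\\
 \int_{\R^N}\int_{\Sp\cap z^\perp}F(z,\omega)\,d\omega\,dz
 =\int_{\Sp}\int_{\omega^\perp}F(z,\omega)\,|z|\,dz\,d\omega ,
\end{gather*}
where $\mathbb S^0$ carries the counting measure. The first identity follows from rotation
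invariance in $z^\perp$. For the second, put $z=tk$ with $|k|=1$: both sides integrate
$F(tk,\omega)$ against $t^{N-1}dt$ and the $O(N)$-invariant measure of mass
$|\Sp|\,|\mathbb S^{N-2}|$ on orthonormal pairs $(k,\omega)$.

Apply these identities for fixed $v$, with $z=v-v_*$ and $\xi=\nabla h-(\nabla h)_*$. The condition
$z\perp\omega$ means that $v=s\omega+x$ and $v_*=s\omega+y$, with the same $s\in\R$ and with
$x,y\in\omega^\perp$. Put $g_{\omega,s}(x)=\omega\cdot\nabla h(s\omega+x)$ and $w(t)=t^3$. With the
forms taken on $(\omega^\perp,\mu_{N-1})$ and $\Phi=\Phi(|x-y|)$, we find
\[
 D^\La_\Phi(h)=\frac{N-1}{2\pi\,|\mathbb S^{N-2}|}\int_{\Sp}\int_\R
 e^{-2s^2}\,\E_{w\Phi}(g_{\omega,s})\,ds\,d\omega .
\]
By~\eqref{eq:Phi} and Lemma~\ref{lem:close},
\[
 \E_{w\Phi}\ \ge\ c_\Phi\,\E_{w\chi}\ \ge\ c_\Phi\,\tau_{N-1}(R)\,\E_w .
\]
This proves~\eqref{eq:compLa}, and the spectral gap estimate follows from~\eqref{eq:maxw}.

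\emph{The Maxwellian eigenvalue.} Here we use the known description of the Landau operator as a
diffusion on the collision spheres, acting on even functions (see~\cite{GuS,Vi2}). Return to the
notation of~\eqref{eq:repsphere}, and assume $D_0^\La(h)<\infty$. For almost every $(\Omega,r)$,
the spherical gradient of $g_{\Omega,r}$ at $k$ is $r\,\Pi_{k^\perp}[\nabla h-(\nabla h)_*]$.
Since $g_{\Omega,r}$ is even, it contains no spherical harmonic of degree $1$. On degrees $2$ and
higher, the eigenvalues of $-\Delta_{\Sp}$ are at least $2N$. As $|v-v_*|=2r$, it follows that
\[
 D^\La_0(h)=2\iint|\nabla_{\Sp}\,g_{\Omega,r}|^2\,d\nu\,d\rho
 \ \ge\ 2N\int\E_1(g_{\Omega,r})\,d\rho=\frac{8N}{|\Sp|}\,D^\Bo_0(h).
\]
For $N=3$ this gives $|\lambda_0^\La|\ge\frac{24}{4\pi}\cdot\frac{4\pi}3=8$.
\end{proof}

\end{document}
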